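# Phase Localisation Threshold for Homodyne Measurements on a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a double-well condensate of $N$ atoms must be monitored for homodyne detection to establish a relative phase. Let $k$ be the measurement rate in units of the tunneling frequency, and fix a nonzero mean-field interaction. We prove that the stationary conditional variance of the number difference is $o(N^2)$ if and only if $N^3k\to\infty$. From this threshold up to $k\sim N$ we obtain upper and lower bounds of order $\sqrt{N/k}$. For $N^{-3}\ll k\ll1$, each run produces a single condensate that follows a Josephson orbit. Without collisions there is no threshold, but a number state evolves into a superposition of two phases, with mean condensate fraction $1/2+\pi/8$. No Gaussian approximation is made.

## I. Introduction

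Two Bose-Einstein condensates prepared in number states acquire a relative phase when they are observed [1,2]. Corney and Milburn [3] studied this effect in a double well with one well inside a driven optical cavity. Their simulations of 100 atoms showed Josephson oscillations growing out of the measurement back-action. They suggested that, for some range of couplings, the conditional state is driven towards $\langle J_x^2\rangle\simeq\langle J_x\rangle^2$, where $2J_x$ is the number difference. Here we find that range.

The closest later study is by Hiller *et al.* [4]. They found numerically that a rate $k\sim1/N$ keeps an interacting condensate coherent, while a non-interacting one loses its one-body purity. They left the minimal measurement strength open. For a different experiment, the detection of outcoupled atoms, Kohler and Sols [5] estimated the phase resolution by balancing collisional spreading against information gain, and checked the estimate numerically. The same heuristic balance suggests the exponent proved below.

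Conditional variances are known exactly for linear systems [6]. Nonlinear oscillators and large spins have been treated with Gaussian or spin-wave approximations [7,8]. Rigorous work covers the semiclassical limit over a fixed time [9] and the long-time limit in a fixed dimension [10]. Neither controls the stationary state as $N$ grows.

We give stationary bounds that are uniform in $N$. The threshold turns out to be $k\sim N^{-3}$. This is far below the rate used in [4]. It is also below the rate $N^{-2}$ at which one tunneling period of the record begins to resolve the motion.

## II. Condensate Model

We use the two-mode model of [3,11], with $\hbar$ and the tunneling frequency equal to one:
$$H=J_z+2\kappa J_x^2 .\tag{1}$$
The total angular momentum is $j=N/2$, and $J_z+iJ_y=c_1^\dagger c_2$. Define
$$h=\frac1{j+1},\qquad s_a=hJ_a,\qquad \lambda=\frac{4\kappa}{h},\qquad \hat\eta=hH=s_z+\frac\lambda2s_x^2 .$$
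We hold $\lambda=2\kappa(N+2)$ fixed and take $N$ large. Positive constants $c,C$, and those implied by $O(\cdot)$, may depend on $\lambda$ and on fixed smooth functions. They never depend on $N$, $k$ or the state. Operator errors are in operator norm.

The mean-field equations on the unit sphere $p=(x,y,z)$ are
$$\dot x=-y,\qquad \dot y=x-\lambda xz,\qquad \dot z=\lambda xy .\tag{2}$$
They conserve $\eta=z+\lambda x^2/2$. Let $X$ be the derivative along this flow, $x_t(p)$ the value of $x$ at time $t$, and $\sigma$ the normalised area.

On the level $\eta=E$ we have $\dot x^2=1-E^2-(1-\lambda E)x^2-\lambda^2x^4/4$. For $|E|<1$ this is one orbit, with period
$$P(E)=\frac{4\mathsf K(q)}{d^{1/4}},\qquad d=1+\lambda^2-2\lambda E,\qquad q=\frac12-\frac{1-\lambda E}{2\sqrt d},\tag{3}$$
where $\mathsf K$ is the complete elliptic integral with parameter $q$. A regular level with $|E|>1$ consists of two mirror-image orbits. Thus $P$ is well defined and smooth at all regular energies. For $|\lambda|<1$ the range of $\eta$ is $[-1,1]$, and (3) is smooth on a neighbourhood of it.

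As $E\to\pm1$, the period tends to $2\pi(1\mp\lambda)^{-1/2}$ if $1\mp\lambda>0$, and to infinity otherwise. Hence, for $\lambda\ne0$, the frequency $\omega=2\pi/P$ is analytic and nonconstant on $(-1,1)$.

As in nonlinear observer theory [12], we use the derivatives $u_n=X^{n-1}x$ as coordinates:
$$u=(u_1,\dots,u_4)=(x,\ -y,\ -x+\lambda xz,\ y-\lambda yz+\lambda^2x^2y).$$
For $\lambda\neq0$, the functions $x,y,xz,yz$ are polynomials in $u$. So is $u_5$, once $z^2$ is replaced by $1-x^2-y^2$. For $\lambda=0$, $u_5=u_1$. In both cases $u$ obeys a closed polynomial differential equation.

Let $\mathcal A$ be the algebra generated by the functions $X^nx_t$. Gronwall's inequality gives, locally uniformly in $t$,
$$|g(p)-g(p')|\le C|u(p)-u(p')|\qquad(g\in\mathcal A).\tag{4}$$
For $\lambda\ne0$, the identity $x(z-z')=xz-x'z'-(x-x')z'$ and its analogue for $y$ give
$$|p-p'|\le C|u(p)-u(p')|/r(p),\qquad r=\sqrt{x^2+y^2}.\tag{5}$$

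To pass from functions to operators, put $\mathrm{Op}(g)=(N+1)\int g(p)|p\rangle\langle p|\,d\sigma$, where $|p\rangle$ is an atomic coherent state. Let $\tau$ be the normalised trace. Then $\|\mathrm{Op}(g)\|\le\sup|g|$, $\tau(\mathrm{Op}(g))=\sigma(g)$ and $\mathrm{Op}(p_a)=s_a$ [13]. We use the standard product estimate [14]
$$\|\mathrm{Op}(g)\mathrm{Op}(g')-\mathrm{Op}(gg')\|\le Ch\|g\|_{C^2}\|g'\|_{C^2}.\tag{6}$$
By rotational covariance, $i[J_a,\mathrm{Op}(g)]$ is exactly the operator of the rotational derivative of $g$. Together with (6) this yields
$$i[H,\mathrm{Op}(g)]=\mathrm{Op}(Xg)+O(h).\tag{7}$$

For $F$ supported in a fixed bounded interval,
$$F(\hat\eta)=\mathrm{Op}(F(\eta))+O(h),\qquad \|[J_x,F(\hat\eta)]\|+\|[J_x,[J_x,F(\hat\eta)]]\|=O(1),\tag{8}$$
with constants proportional to $\|F\|_{C^5}$. Indeed, differentiating $e^{-iv\hat\eta}\mathrm{Op}(e^{iv\eta})$ in $v$ and using (6) gives $\|e^{iv\hat\eta}-\mathrm{Op}(e^{iv\eta})\|\le Ch(1+|v|)^3$. The two commutators of $e^{iv\hat\eta}$ have norms at most $|v|$ and $|v|+v^2$. Fourier inversion gives (8).

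## III. Homodyne Detection Scheme

With the cavity eliminated and the mean light shift compensated, the conditional state obeys [3]
$$d\psi=\Big[-iH-\frac k2(J_x-\langle J_x\rangle)^2\Big]\psi\,dt+\sqrt k\,(J_x-\langle J_x\rangle)\psi\,dW .\tag{9}$$
Here $k=16\bar\chi^2>0$ in the notation of [3], and brackets denote expectations in $\psi$. Put $C(A,B)=\frac12\langle AB+BA\rangle-\langle A\rangle\langle B\rangle$ and $\mu=2\sqrt k/h$. Then
$$d\langle A\rangle=\langle\mathcal LA\rangle dt+\Gamma[A]\,dW,\tag{10}$$
where
$$\mathcal LA=i[H,A]-\frac k2[J_x,[J_x,A]],\qquad \Gamma[A]=\mu\, C(s_x,A).$$

The state is a Feller process on a compact space, so its time-averaged laws accumulate on stationary laws. We write $\mathbb E$ for the average in any stationary law. Our bounds on such averages therefore apply to long-time averages from every initial pure state.

The mean stationary state is $I/(N+1)$. Constancy of its purity forces it to commute with $J_x$, and stationarity then forces it to commute with $J_z$. Thus $\mathbb E\langle A\rangle=\tau(A)$.

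The moment equations already give a first bound. Write $m_a=\langle s_a\rangle$, $C_{ab}=C(s_a,s_b)$ and $|C_x|^2=\sum_aC_{xa}^2$. By (10), the drift of $|m|^2$ is exactly
$$\mu^2|C_x|^2+2\lambda(m_zC_{xy}-m_yC_{xz})-k(m_y^2+m_z^2).\tag{11}$$
Let $\alpha^2$ be the average of $|C_x|^2$ over records and over $[0,t]$, starting from any state. Since $|m|\le1$, we have $\mu^2\alpha^2\le k+1/t+2|\lambda|\alpha$. Therefore
$$\alpha\le\frac h2+\frac h{2\sqrt{kt}}+\frac{|\lambda|h^2}{2k}.\tag{12}$$
For $k\gg N^{-2}$, the number difference is thus localised on average within one tunneling period.

In a stationary law the middle term of (12) drops out. Stationarity of $m_x^2$, together with $\tau(s_xs_y+s_ys_x)=0$, also gives $\mu^2\mathbb EC_{xx}^2=-2\mathbb EC_{xy}\le2\alpha$. Setting
$$V=\mathbb EC_{xx},\qquad \ell=(h^3/k)^{1/2},$$
we obtain
$$V\le\min\Big\{\frac h2+\frac{|\lambda|h^2}{2k},\ \ \frac\ell2\sqrt{1+|\lambda|h/k}\Big\}.\tag{13}$$
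For $\lambda\neq0$ this says nothing when $k\ll N^{-2}$. That regime requires the periodicity of the motion.

## IV. Localisation Threshold

Let $(\Delta J_x)^2=\langle J_x^2\rangle-\langle J_x\rangle^2$. Let $n_0=N/2+|\langle\mathbf J\rangle|$ be the largest eigenvalue of the conditional one-body density matrix.

**Theorem 1.** *Let $\lambda\ne0$.*

*(a) If $k\le cN$, then $\mathbb E(\Delta J_x)^2\ge c\min\{N^2,\sqrt{N/k}\}$.*

*(b) If $|\lambda|<1$ or $k\ge1/N$, then $\mathbb E(\Delta J_x)^2\le C\min\{N^2,\sqrt{N/k}\}$.*

*(c) In all cases, for each $\varepsilon>0$ and all large $N$, $(\Delta J_x)^2\le C_\varepsilon\sqrt{N/k}$ with probability at least $1-\varepsilon$.*

*Consequently, $\mathbb E(\Delta J_x)^2/N^2\to0$ if and only if $N^3k\to\infty$.*

**Theorem 2.** *Let $\lambda\ne0$ and $k\to0$. Then $n_0/N\to1$ in probability if and only if $N^3k\to\infty$. In that case $\langle\mathbf J\rangle/j$ converges in law, on bounded time intervals, to the solution of (2) with a uniformly distributed initial point. If $k\le1/N$, then for each $\varepsilon>0$ and all large $N$, $N-n_0\le C_\varepsilon(Nk)^{-1/2}$ with probability at least $1-\varepsilon$.*

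**Theorem 3.** *Let $\lambda=0$. For $k\le cN$, the mean $\mathbb E(\Delta J_x)^2$ lies between constant multiples of $\min\{N,\sqrt{N/k}\}$. Starting from a number state, $\langle J_z\rangle=0$ at all times. If $k\to0$, the resulting stationary laws satisfy $\mathbb E\,n_0/N\to1/2+\pi/8$.*

### A. Upper bound

For $k\ge1/N$, parts (b) and (c) of Theorem 1 follow from (13). It remains to treat $k\le h$.

Let $\nu(g)=\langle\mathrm{Op}(g)\rangle$ be the Husimi probability measure of the conditional state, so that $\mathbb E\nu=\sigma$. The symbols $\mathrm{Var}$ and $\mathrm{Cov}$ refer to $\nu$. By (6), they differ from the corresponding quantum covariances by $O(h)$. Writing $\Gamma_g=\Gamma[\mathrm{Op}(g)]$, we have
$$d\nu(g)=[\nu(Xg)+O(h+k)]dt+\Gamma_g\,dW,\qquad \Gamma_g=\mu[\mathrm{Cov}(x,g)+O(h)].\tag{14}$$

Real functions of the energy have much smaller drift, since $\mathcal LF(\hat\eta)=O(k)$ by (8). Stationarity of $\langle F(\hat\eta)\rangle^2$ therefore gives
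$$\mathbb E\,\Gamma[F(\hat\eta)]^2\le Ck,\qquad \mathbb E\,\mathrm{Cov}(x,F(\eta))^2\le Ch^2 .\tag{15}$$

Put $\Sigma=\sum_{n=1}^4\mathrm{Var}(u_n)$. By (4), $\mathrm{Var}(g)\le C\Sigma$ for $g\in\mathcal A$. The first lemma shows that localisation of $x$ spreads to its derivatives. Its use of mixed covariances follows the idea of hypocoercivity [15].

**Lemma 1.** *Let $\varpi=1$ and $k\le1$, or let $\varpi=\langle f(\hat\eta)\rangle$ and $k\le h$, where $0\le f\le1$ is smooth. For any $\lambda$,*
$$\mathbb E\,\varpi\Sigma\le C\,(\mathbb E\,\varpi\mathrm{Var}(x)+h+k).\tag{16}$$
*Moreover, for $k\le h$ and $g\in\mathcal A$,*
$$\mathbb E\,\big|\Gamma[F(\hat\eta)]\,\Gamma_g\big|\le Ch .\tag{17}$$

*Proof.* First take $\varpi=1$. For $g,g'\in\mathcal A$, stationarity of $\mathrm{Cov}(g,g')$ and (14) give
$$\mathbb E\,\varpi\Gamma_g\Gamma_{g'}=\mathbb E\,\varpi[\mathrm{Cov}(Xg,g')+\mathrm{Cov}(g,Xg')]+O(h+k).\tag{18}$$
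Let $\rho_n=\mathbb E\,\varpi\mathrm{Var}(u_n)+h+k$. Taking $g=g'=u_n$ gives $\mathbb E\,\varpi\Gamma_{u_n}^2\le C(\rho_n\rho_{n+1})^{1/2}$. Taking $g=u_n$ and $g'=u_{n+1}$ then gives
$$\rho_{n+1}\le C(\rho_n\rho_{n+2})^{1/2}+C(\rho_n\rho_{n+2})^{1/4}\rho_{n+1}^{1/2}.$$
Hence $\rho_{n+1}^2\le C\rho_n\rho_{n+2}$ for $n=1,2,3$, and so $\rho_n\le C\rho_1^{(5-n)/4}\rho_5^{(n-1)/4}$ for $n\le4$. By (4), $\rho_5\le C\max_{n\le4}\rho_n$. Choosing the maximising $n$ yields $\max_{n\le4}\rho_n\le C\rho_1$, which is (16).

For $k\le h$, equations (18), (16) and (13) now give $\mathbb E\Gamma_g^2\le C(V+h)\le Ch^2/k$. Combining this with (15) proves (17).

Finally, let $\varpi=\langle f(\hat\eta)\rangle$. The drift of $\varpi\,\mathrm{Cov}(g,g')$ contains the additional terms
$$O(k)+\Gamma[f(\hat\eta)]\big(\Gamma_{gg'}-\nu(g)\Gamma_{g'}-\nu(g')\Gamma_g\big).$$
Their mean is $O(h)$ by (17). Thus (18) still holds, and the same argument gives (16). ∎

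The second lemma shows that the energy is almost uncorrelated with the future signal.

**Lemma 2.** *For $k\le h$ and $t\ge0$ in a bounded interval,*
$$\mathbb E\sup_{\|F\|_{C^7}\le1}|\mathrm{Cov}(F(\eta),x_t)|\le Ch .\tag{19}$$

*Proof.* Fix $F$. At time $s\in[0,t]$ define
$$G_s=\nu_s(F(\eta)x_{t-s})-\langle F(\hat\eta)\rangle_s\,\nu_s(x_{t-s}).$$
This equals $\mathrm{Cov}_s(F(\eta),x_{t-s})+O(h)$. Since $X\eta=0$, the transport terms in (14) cancel the explicit dependence on $s$. The drift is therefore $-\Gamma[F(\hat\eta)]\Gamma_{x_{t-s}}+O(h)$.

Taking conditional expectations at time zero and using (15) and (17), we find
$$\mathbb E|G_0|\le\mathbb E|G_t|+Ch\|F\|_{C^5}\le Ch\|F\|_{C^5}.$$
To insert the supremum, expand $F$ in a Fourier series on a fixed interval. Its coefficients are $O(n^{-7})$, while the bound for the $n$th mode is $O(hn^5)$. The sum converges. ∎

We now construct a quantity whose mean drift, apart from an error $O(h)$, is a positive measurement term. It is the predicted signal power averaged over a period.

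Take a smooth $0\le f\le1$, compactly supported where $P$ is smooth. Take a smooth bump $b$ supported in $[0,1]$, positive inside, with unit integral. Define
$$\vartheta(v)=\int_0^v[b(v')-b(v'-1)]\,dv',\qquad w_t(E)=\frac{f(E)}{P(E)}\,\vartheta\Big(\frac t{P(E)}\Big).$$
The function $\vartheta$ is supported in $[0,2]$ and positive inside. With $\xi(t)=\nu(x_t)$, set
$$Q=\int\langle w_t(\hat\eta)\rangle\,\xi(t)^2\,dt .$$
By (14), the drift of $\xi(t)$ is $\partial_t\xi(t)+O(h)$. The Itô cross term between $\langle w_t(\hat\eta)\rangle$ and $\xi(t)$ has mean $O(h)$ by (17). Stationarity of $Q$ and integration by parts in $t$ give
$$\mathbb E\int\langle w_t(\hat\eta)\rangle\Gamma_{x_t}^2\,dt=\mathbb E\int\nu(\partial_tw_t(\eta))\,\xi(t)^2\,dt+O(h).\tag{20}$$

To bound the right side, introduce the random function of energy
$$F_t(E)=\frac f{P^2}\Big\{b\Big(\frac tP\Big)[\xi(t)+\xi(t+P)]-b\Big(\frac tP-1\Big)[\xi(t-P)+\xi(t)]\Big\}.$$
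Every derivative of $\xi$ has a deterministic bound on bounded intervals, so $\|F_t\|_{C^7}\le C$. For any function $\zeta$,
$$\int F_t(E)\zeta(t)\,dt=\frac f{P^2}\int b\Big(\frac tP\Big)[\xi(t)+\xi(t+P)]\,[\zeta(t)-\zeta(t+P)]\,dt .$$
For $\zeta=\xi$ this equals $\int\partial_tw_t(E)\,\xi(t)^2dt$. For $\zeta(t)=x_t(p)$ and $E=\eta(p)$ it vanishes, by periodicity. Subtracting and integrating against $\nu(dp)$ gives
$$\int\nu(\partial_tw_t(\eta))\,\xi(t)^2\,dt=-\int\mathrm{Cov}(F_t(\eta),x_t)\,dt .$$
By Lemma 2, the right side of (20) is thus $O(h)$. Using (14) once more,
$$\mathbb E\int\langle w_t(\hat\eta)\rangle\,\mathrm{Cov}(x,x_t)^2\,dt\le C(h/\mu^2+h^2)\le C\ell^2 .\tag{21}$$

Let $\varpi=\langle f(\hat\eta)\rangle$ and let $t_0>0$ be small. For $t\in[t_0,2t_0]$ we have $w_t\ge c(t_0)f$. Also $|\mathrm{Var}(x)-\mathrm{Cov}(x,x_t)|\le Ct\Sigma$ by (4). Averaging over this interval and applying Cauchy-Schwarz to (21), we obtain
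$$\mathbb E\,\varpi\mathrm{Var}(x)\le C(t_0)\,\ell+Ct_0\,\mathbb E\,\varpi\Sigma .$$
Fix $t_0$ small enough for Lemma 1 to absorb the last term. Since $h\le\ell$, this proves
$$\mathbb E\,\varpi\Sigma\le C\ell .\tag{22}$$

If $|\lambda|<1$, we may take $f=1$ near $[-1,1]$. Then $\varpi=1+O(h)$ and $V\le C\ell$, which is Theorem 1(b).

For general $\lambda$, choose $f$ with $\sigma(f(\eta))\ge1-\varepsilon/8$. This is possible because there are finitely many critical levels, each of zero area. For large $N$, the event $\varpi<1/2$ then has probability at most $\varepsilon/2$. Markov's inequality and (22) give
$$\Sigma\le C_\varepsilon\ell\quad\text{with probability at least }1-\varepsilon .\tag{23}$$
This proves Theorem 1(c).

### B. Lower bound

We show that strong localisation under weak measurement would force observables at different times almost to commute. Write $\|A\|_2^2=\tau(A^\dagger A)$ and $B(t)=e^{iHt}Be^{-iHt}$.

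**Lemma 3.** *For Hermitian $A,B$ and any $R,T>0$,*
$$\big\|[e^{iA/R},e^{iB(T)/R}]\big\|_2^2\le C\Big\{\frac{\mathbb E[C(A,A)+C(B,B)]}{R^2}+\mu^2VT+\frac k{R^2}\int_0^T\|[J_x,B(t)]\|^2dt\Big\}.\tag{24}$$

*Proof.* Put $G=e^{iB/R}$. The operators $e^{t\mathcal L}G$ are contractions. The process $\langle e^{(T-t)\mathcal L}G\rangle_t$ is a martingale whose noise coefficient has modulus at most $\mu\sqrt{C_{xx}}$. Also $|\langle G\rangle|^2\ge1-C(B,B)/R^2$. Hence
$$\mathbb E\big[1-|\langle e^{T\mathcal L}G\rangle|^2\big]\le\mathbb EC(B,B)/R^2+\mu^2VT .$$
Similarly, $1-|\langle e^{iA/R}\rangle|^2\le C(A,A)/R^2$.

A contraction $U$ satisfies $\|(U-\langle U\rangle)\psi\|^2\le1-|\langle U\rangle|^2$. For two contractions, subtracting their means inside the commutator gives
$$\|[U,U']\psi\|^2\le8\,(2-|\langle U\rangle|^2-|\langle U'\rangle|^2).$$
Since the mean state is $I/(N+1)$, this bounds $\|[e^{iA/R},e^{T\mathcal L}G]\|_2^2$ by the first two terms of (24).

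It remains to control $D=e^{t\mathcal L}G-G(t)$. We have
$$\frac d{dt}\|D\|_2^2=-k\|[J_x,D]\|_2^2-k\,\mathrm{Re}\,\tau\big([J_x,D]^\dagger[J_x,G(t)]\big)\le\frac k4\|[J_x,G(t)]\|_2^2 .$$
The inequality $\|[J_x,G(t)]\|\le\|[J_x,B(t)]\|/R$ completes the proof. ∎

**Lemma 4.** *Let $A,Y$ be Hermitian, let $0<\theta,\varepsilon\le1$, and put $\beta=\theta R^2$. Suppose that*
$$\|K\|\le C,\qquad\|[A,Y]-\beta K\|\le\varepsilon\beta,\qquad\|[K,A]\|+\|[K,Y]\|\le\varepsilon R .$$
*Then $\|[e^{iA/R},e^{iY/R}]\|_2\ge\theta\,(\|K\|_2-C\theta-C\varepsilon)$.*

*Proof.* By Duhamel's formula, the commutator equals
$$-\frac1{R^2}\int_0^1\!\!\int_0^1e^{ivA/R}e^{iv'Y/R}\,[A,Y]\,e^{i(1-v')Y/R}e^{i(1-v)A/R}\,dv\,dv'.$$
Replacing $[A,Y]$ by $\beta K$ and moving $K$ to the left costs $O(\theta\varepsilon)$. Reordering the exponentials costs $O(\theta^2)$. What remains is $-\theta K$ times a unitary. ∎

We apply these lemmas twice. Each time we choose $\delta^2\ge V$ and set
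$$R=M\delta,\qquad T=\theta M^2\delta^2/h,\qquad\beta=hT=\theta R^2 .$$
We will check that $\|K\|_2\ge c$, that the variances in (24) are $O(\delta^2)$, and that the integral in (24) is $O(T^3)$. Fix $\theta$ small first. Whenever $\varepsilon$ is small enough, the lemmas then give
$$c\theta^2\le CM^{-2}+C_{\theta,M}\,k\delta^4/h^3 .\tag{25}$$
For a sufficiently large fixed $M$, this implies $\delta^2\ge c\ell$.

**Short times.** Here $\lambda$ is arbitrary. Take $\delta^2=V+h^2$, $A=B=s_x$ and $Y=s_x(T)$. The Heisenberg equations are quadratic in the $s_a$, so Gronwall's inequality gives $\|[s_a,s_b(t)]\|\le Ch$ for $t\le1$. Using $\dot s_x=-s_y$, we find
$$[s_x,s_x(t)]=-iht\,s_z+O(ht^2),\qquad\|[J_x,s_x(t)]\|\le Ct .$$
Lemma 4 applies with $K=-is_z$ and $\varepsilon=O(T+1/M)$. Here $\|K\|_2^2\to1/3$. If $\delta^2\le c_0h$ for a small enough constant $c_0$, then $T$ is small and (25) holds. In every case, therefore, $V+h^2\ge c\min\{h,\ell\}$. After reducing the constant, we obtain
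$$V\ge c\min\{h,\ell\}\qquad(k\le cN).\tag{26}$$

**Long times.** Let $\lambda\ne0$ and $k\le h$, and take $\delta^2=V+h$. Choose a nonzero smooth real function $\chi$, supported in a compact subinterval of $(-1,1)$ where $\omega'\ne0$. Outside a neighbourhood of this interval, modify $\omega$ to be smooth and compactly supported. Let $\varphi$ be an angle variable, with $X\varphi=\omega(\eta)$. Define
$$S=\mathrm{Op}(\chi(\eta)e^{i\varphi}),\qquad\hat\omega=\omega(\hat\eta),\qquad\hat c=(\omega\omega')(\hat\eta).$$
The symbol of $S$ vanishes near the poles. By (5) and Lemma 1, both Hermitian parts of $S$ have mean conditional variance $O(\delta^2)$.

Equations (6)–(8) give $i[H,S]=iS\hat\omega+O(h)$. Since $\hat\omega$ commutes with $H$, for all real $t$,
$$S(t)=Se^{i\hat\omega t}+O(h|t|).\tag{27}$$
Together with (8) and $\|J_x\|\le1/h$, this implies $\|[J_x,S(t)]\|\le C(1+|t|)$.

Setting $t=hv$ in (27) gives $e^{iv\hat\eta}S=Se^{iv(\hat\eta+h\hat\omega)}+O(h^2|v|)$. Integrating against the Fourier transform of $\omega$, we find
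$$[\hat\omega,S]=hS\hat c+O(h^2).$$
Put $Z=e^{i\hat\omega T}$. Integrating the last relation in time gives $ZSZ^\dagger=Se^{i\beta\hat c}+O(h\beta)$.

Take $\theta M^2\ge1$, so that $T\ge1$ and $h\le\beta$, and suppose that $R\le1$. Then $S,S^\dagger,Z,Z^\dagger$ and $\hat c$ commute pairwise up to $O(\beta)$. Moreover,
$$[S,SZ]=-i\beta S^2\hat cZ+O(\beta^2),\qquad[S^\dagger,SZ]=i\beta S\hat cS^\dagger Z+O(h+\beta^2).\tag{28}$$

Let $A$ and $B$ each be one of the two Hermitian parts of $S$. Let $Y$ be the part of $SZ$ corresponding to $B$. For each of the four choices, (28) and its adjoint give
$$[A,Y]=\beta K+O(h+\beta^2),$$
where $K$ is a fixed linear combination of $S^2\hat cZ$, $S\hat cS^\dagger Z$ and their adjoints. Conversely, $S\hat cS^\dagger Z$ is a fixed linear combination of these four operators $K$. By (6) and (8),
$$\|S\hat cS^\dagger Z\|_2^2=\|S\hat cS^\dagger\|_2^2\ \longrightarrow\ \int(\omega\omega'\chi^2)^2(\eta)\,d\sigma>0 .$$
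At least one choice therefore has $\|K\|_2\ge c$.

For that choice, Lemma 4 applies with $\varepsilon=O(1/(\theta M^2)+R)$. By (27), replacing $Y$ by $B(T)$ changes the exponential by $O(\beta/R)=O(\theta R)$. Thus (25) holds whenever $\delta$ is below a small fixed constant. We conclude that
$$V+h\ge c\min\{1,\ell\}\qquad(k\le h).\tag{29}$$

For $k\le c_1h$ with $c_1$ small, the term $h$ in (29) can be absorbed. For $c_1h\le k\le cN$, (26) gives $V\ge c\ell$. This proves Theorem 1(a). The final assertion of Theorem 1 follows from (a) and (c), because $(\Delta J_x)^2\le N^2/4$. ∎

### C. Relative phase

*Proof of Theorem 2.* We have $1-|m|^2=\int|p-m|^2d\nu$. Since $\mathbb E\nu=\sigma$, the region $r\ge r_0$ has $\nu$-mass at least $1/2$, except on an event of probability $O(r_0^2)$. Outside that event, averaging the square of (5) over $p$ in the region and over all $p'$ gives
$$1-|m|^2\le C\Sigma/r_0^2 .\tag{30}$$
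If $k\to0$ and $N^3k\to\infty$, Theorem 1 and Lemma 1 give $\mathbb E\Sigma\to0$. Hence $|m|\to1$ and $n_0/N\to1$ in probability. The converse follows from $1-|m|^2\ge C_{xx}$ and Theorem 1(a). The bound on the number of uncondensed atoms follows from (23), (30) and $N-n_0\le(1-|m|^2)/h$.

When $|m|\to1$, the measure $\nu$ concentrates at $m$. Since $\mathbb E\nu=\sigma$, the law of $m$ tends to $\sigma$. By (14), the drift of $m$ differs from the vector field (2) by $O(1-|m|^2+h+k)$. By (11), its mean quadratic variation per unit time is at most $k+C\,\mathbb E(1-|m|^2)$. Both errors tend to zero in mean. The inequalities of Doob and Gronwall give convergence of the process. ∎

*Proof of Theorem 3.* The variance bounds are (13) and (26).

Choose the phases of the number basis so that $J_x$ and $J_y$ are real and $J_z$ is imaginary. For $\lambda=0$, equation (9) then has real coefficients. A number state remains real, so $\langle J_z\rangle=0$ and $\nu$ is symmetric under $z\to-z$. These properties pass to the stationary laws reached from that state.

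If $k\to0$, Lemma 1 and (13) give $\mathbb E[\mathrm{Var}(x)+\mathrm{Var}(y)]\to0$. Thus $(m_x,m_y)$ converges in law to the projection of a uniform point on the sphere, and
$$\mathbb E|m|\to\frac12\int_{-1}^1\sqrt{1-z^2}\,dz=\frac\pi4 .$$
Since $n_0/N=(1+|m|)/2+O(h)$, the result follows. ∎

In this last case $\nu$ concentrates with equal weights at two points $(x,y,\pm z)$. The pure conditional state thus contains two relative phases, whose sum is $\pi$. This accounts for the loss of one-body purity seen in [4], and resembles the sign ambiguity discussed in [2,5].

## V. Concluding Remarks

We have identified the range of couplings for the factorisation proposed by Corney and Milburn. With collisions, it holds exactly when $\bar\chi\gg N^{-3/2}$. If also $\bar\chi\ll1$, the measurement produces a single condensate with classical Josephson dynamics. At $k=1/N$, the number of uncondensed atoms is bounded in probability, independently of $N$.

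Without collisions, the factorisation holds at every measurement strength. For $N=100$, equation (13) gives $\mathbb E(\Delta J_x)^2\le25.5$, compared with $\mathbb E\langle J_x^2\rangle=850$. The small amplitudes found at the weakest couplings in [3] therefore do not persist in the long-time average. These oscillations do not, however, imply a unique relative phase.

Some questions remain open. For $|\lambda|\ge1$ and $k<1/N$, our upper bound holds in probability rather than in mean, because the constant in (22) is not uniform near the separatrix. We have not determined the leading coefficient of the variance, or the time needed to reach stationarity when $k\lesssim N^{-2}$. Nor have we decided whether complete condensation survives when $k$ is comparable to the tunneling frequency.
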